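\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ch}{ch}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
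\renewcommand{\epsilon}{\varepsilon}

\title{A characterisation of optimal degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dervan showed that the central fibre of a most destabilising test configuration is relatively K-semistable. We prove the converse: a destabilising degeneration to a relatively K-semistable variety is always optimal, and a K-unstable variety has at most one such degeneration. No assumption is made on the singularities of either variety. The converse follows from a formula for the instability of the reduced central fibre of an arbitrary degeneration.
\end{abstract}

\maketitle

\section{Introduction}

The existence of a constant scalar curvature K\"ahler metric on a polarised manifold $(X,L)$ is obstructed by test configurations with negative Donaldson-Futaki invariant. The size of the obstruction is measured by the \emph{instability}
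$$\sigma(X,L)=\max\left\{0,\ \sup_G\frac{-\DF(G)}{\|G\|}\right\},$$
where $G$ ranges over the test configurations with positive $L^2$-norm $\|G\|$. This number is defined for singular $X$ as well, and it vanishes exactly when $(X,L)$ is K-semistable. A degeneration whose normalised Donaldson-Futaki invariant equals $-\sigma(X,L)$ is called \emph{optimal}.

The central fibre $(Y,H)$ of a degeneration carries a vector field $v$. Dervan proved that, for an optimal test configuration, $(Y,H)$ is K-semistable relative to $v$ \cite[Theorem 1.1]{Der}. Here we show that this property characterises the optimal degeneration and determines it uniquely.

By a \emph{variety} we mean a reduced projective scheme of pure dimension $n\geq1$; it need not be irreducible, normal or $\Q$-Gorenstein. By a \emph{degeneration} we mean a test configuration whose weights are allowed to be real, as in \cite{CSW,DS}.

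\begin{theorem}\label{main}
Let $F$ be a degeneration of a polarised variety $(X,L)$ with $\|F\|>0$ and $\DF(F)\leq0$. Suppose that its central fibre $(Y,H)$ has no embedded components. The following are equivalent:
\begin{enumerate}[(i)]
\item $F$ is optimal;
\item $(Y,H)$ is K-semistable relative to $v$;
\item $Y$ is reduced, and $v$ is an optimal degeneration of $(Y,H)$.
\end{enumerate}
If $(X,L)$ is K-unstable, then up to scaling and translating the weights there is at most one such $F$ satisfying these conditions.
\end{theorem}

The hypothesis on embedded components holds for every normal test configuration, and it cannot be dropped (Example \ref{embedded}). Note that (ii) involves only equivariant test configurations for $(Y,H)$, whereas (iii) involves all of them.

The new implications come from a result which does not assume optimality. Write $\sigma_v(Y,H)$ for the instability of $(Y,H)$ relative to $v$ (Definition \ref{relative}), which vanishes exactly when (ii) holds.

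\begin{theorem}\label{formula}
Let $F$ be any degeneration of a polarised variety $(X,L)$ with $\|F\|>0$ and reduced central fibre $(Y,H)$. Then
$$\sigma(X,L)^2\ \leq\ \sigma(Y,H)^2\ =\ \frac{\DF(F)^2}{\|F\|^2}+\sigma_v(Y,H)^2.$$
\end{theorem}

The proofs are algebraic. As in work of Codogni-Stoppa \cite{CS}, a test configuration for $X$ specialises to an invariant filtration on $Y$ with the same weights. This filtration need not be finitely generated, so the K-semistability of $Y$ does not directly apply to it. Our main tool, Theorem \ref{approx}, approximates any filtration on any variety by test configurations, without increasing the Donaldson-Futaki invariant in the limit. Its proof combines a two-term Riemann-Roch inequality for graded linear series, obtained by reduction to positive characteristic, with Trusiani's special Fujita approximations \cite{Tru}.

For smooth $X$, Donaldson showed that $\sigma(X,L)$, suitably normalised, is a lower bound for the Calabi functional \cite{Don}. Hisamoto has recently shown that this bound is sharp \cite{His}; see also \cite{LW,Zha}. Together with Theorem \ref{main}, this means that any destabilising degeneration to a relatively K-semistable variety computes the infimum of the Calabi functional. Xia had earlier constructed a unique optimal geodesic ray on a K-unstable manifold \cite{Xia}, and our uniqueness statement is an algebraic counterpart of his. These results concern manifolds, while $Y$ may be reducible even when $X$ is smooth.

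In Geometric Invariant Theory, Theorem \ref{main} corresponds to results of Kempf and Kirwan \cite{Kem,Kir}, which Halpern-Leistner has extended to stacks \cite{HL}. For Fano varieties, results of this kind are known with other invariants in place of the normalised Donaldson-Futaki invariant \cite{HanLi,BLXZ,BHLX}. They rely on the Ding invariant and the minimal model programme.

Finally we turn to existence. One cannot strengthen ``at most one'' to ``exactly one'' in Theorem \ref{main}. Indeed, we deduce from work of Sz\'ekelyhidi that there is a K-unstable ruled surface with no destabilising degeneration to any relatively K-semistable variety (Example \ref{ruled}). With such a possibility in mind, Dervan asked whether the possibly non-Noetherian graded ring $\gr_FR$ of an optimal \emph{filtration} $F$ is relatively K-semistable in some sense \cite[Section 1]{Der}. A test configuration $G$ for $(X,L)$ induces a filtration of $\gr_FR$, whose relative Donaldson-Futaki invariant is
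$$\DF_F(G)=\DF(G)-\frac{\langle G,F\rangle}{\|F\|^2}\DF(F).$$
Let $\delta(F)$ be the least $c\geq 0$ such that $\DF_F(G)\geq-c\|G\|$ for all such $G$ of positive norm.

\begin{theorem}\label{filtrations}
Let $(X,L)$ be a polarised variety with $\sigma=\sigma(X,L)<\infty$. Let $F$ be any filtration with $\|F\|>0$ and $\nu=-\DF(F)/\|F\|\geq0$. Then
$$0\leq\sigma-\nu\leq\delta(F)\leq\sqrt{\sigma^2-\nu^2}.$$
\end{theorem}

Thus $F$ is optimal if and only if $\gr_FR$ is relatively K-semistable with respect to the filtrations induced from $X$. Whether or not an optimal filtration exists, a sequence $F_j$ is minimising if and only if $\delta(F_j)\to0$. We do not know whether the larger quantity $\sigma_v(Y,H)$ can always be made to tend to zero along a minimising sequence.

\section{K-stability}

The ground field is $\C$. Let $(X,L)$ be a polarised scheme of dimension $n$, set $R_k=H^0(X,kL)$, and write $\dim R_k=a_0k^n+a_1k^{n-1}+O(k^{n-2})$.

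\begin{definition}
A \emph{filtration} consists of functions $F\colon R_k\to\R\cup\{\infty\}$, for all positive multiples $k$ of some integer $r$, such that
\begin{enumerate}[(i)]
\item each $F^\lambda R_k=\{s:F(s)\geq\lambda\}$ is a linear subspace,
\item $F(ss')\geq F(s)+F(s')$,
\item for some $C$, we have $|F(s)|\leq Ck$ for all non-zero $s\in R_k$.
\end{enumerate}
We freely replace $r$ by a multiple, and write $R$ for the ring formed by $\C$ and these $R_k$. We call $F$ a \emph{degeneration} if $\gr_FR=\bigoplus_{k,\lambda}F^\lambda R_k/F^{>\lambda}R_k$ is finitely generated. Its \emph{central fibre} is then $Y=\Proj\gr_FR$, with its natural $\Q$-polarisation $H$.
\end{definition}

The Rees construction identifies test configurations with integer valued degenerations \cite{Sz15,BHJ}. To \emph{translate} $F$ is to add $ck$ to it on $R_k$, for some $c\in\R$.

For a degeneration, the grading by $\lambda$ is the weight decomposition for a torus $T$ acting on $(Y,H)$, and $\lambda$ is the weight of a real vector $v$ generating $T$. We regard $v$, and any other real vector of $T$, as a filtration on $(Y,H)$. By perturbing the weights of a set of generators, one sees that $Y$ is also the central fibre of a test configuration. In particular $Y$ has pure dimension $n$ if $X$ does.

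A basis $e_i$ of $R_k$ is \emph{adapted} to $F$ if each $F^\lambda R_k$ is spanned by a subset of it. Any two filtrations have a common adapted basis. The numbers $F(e_i)$ are the \emph{weights} of $F$; we denote their sum by $w(k)$ and their mean by $\bar F_k$.

The measures $k^{-n}\sum_i\delta_{F(e_i)/k}$ converge weakly, to the \emph{limit measure} of $F$, if $F$ is a degeneration or if $X$ is a variety. The first case is equivariant Riemann-Roch, and the case of an irreducible variety is \cite{BC}. For a variety with components $X_i$, give $R_k(X_i)$ the quotient filtration. Restriction $R_k\to\bigoplus_iR_k(X_i)$ is injective and does not lower weights. Multiplication by fixed sections of some degree $e$, each non-zero on just one component, gives an injection $\bigoplus_iR_k(X_i)\to R_{k+e}$ which lowers weights by at most a constant. So the limit measure exists and is the sum of those of the components.

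\begin{definition}
Set
$$b_0(F)=\lim_k\frac{w(k)}{k^{n+1}},\qquad b_1(F)=\limsup_{k=m!\to\infty}\frac{w(k)-b_0(F)k^{n+1}}{k^n}.$$
Using bases adapted to both $F$ and $G$, we define
\begin{enumerate}[(i)]
\item the \emph{Donaldson-Futaki invariant} $\DF(F)=\frac{a_1}{a_0}b_0(F)-b_1(F)$,
\item the \emph{inner product} $\langle F,G\rangle=\lim_k k^{-n-2}\sum_i(F(e_i)-\bar F_k)(G(e_i)-\bar G_k)$,
\item the \emph{norm} $\|F\|=\langle F,F\rangle^{1/2}$,
\item the \emph{distance}, by $\dist(F,G)^2=\lim_k k^{-n-2}\sum_i(F(e_i)-G(e_i))^2$.
\end{enumerate}
\end{definition}

For a degeneration, $w(k)$ is a polynomial for divisible $k$, and these are the usual invariants up to normalisation \cite{Don,Sz07}. More generally, if $w(k)$ has a two-term expansion then $\DF(F)$ is the invariant used by Hattori \cite{Hat}. The limits in (ii) and (iv) exist on a variety by the next lemma, which expresses them through the limit measures of $F$, $G$ and $F+G$.

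\begin{lemma}\label{linear}
Let $F,G$ be filtrations on a polarised variety, with common adapted bases $e_i$.
\begin{enumerate}[(i)]
\item For $a,b>0$ there is a filtration $aF+bG$ with weights $aF(e_i)+bG(e_i)$. If $G$ is a degeneration, then $\DF(aF+bG)=a\DF(F)+b\DF(G)$.
\item There is a filtration of $\gr_FR$ by graded subspaces with the same weights as $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), set $(aF+bG)^\lambda=\sum_{ax+by\geq\lambda}F^x\cap G^y$. For (ii), take the images of $G^\lambda\cap F^x$ in $F^x/F^{>x}$. Both are multiplicative, and their weights can be read off from the basis $e_i$.
\end{proof}

The first construction gives the geodesics of \cite{BLXZ,Reb}, and the second is the specialisation used in \cite{CS,HanLi}.

Now let $(Y,H)$ be the central fibre of a degeneration $F$ with $\|F\|>0$, so that $\DF(v)=\DF(F)$ and $\|v\|=\|F\|$. If $G$ is a $T$-equivariant test configuration for $(Y,H)$, then $G+sv$ is a degeneration for every $s\in\R$, and $\DF(G+sv)=\DF(G)+s\DF(v)$.

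\begin{definition}\label{relative}
Following \cite{Sz07}, set
$$\DF_v(G)=\DF(G)-\frac{\langle G,v\rangle}{\|v\|^2}\DF(v),\qquad\|G\|_v^2=\|G\|^2-\frac{\langle G,v\rangle^2}{\|v\|^2}.$$
Let $\sigma_v(Y,H)\in[0,\infty]$ be the infimum of the real numbers $c\geq0$ such that $\DF_v(G)\geq-c\|G\|_v$ for all $T$-equivariant test configurations with $\|G\|>0$. We say that $(Y,H)$ is \emph{K-semistable relative to} $v$ if $\sigma_v(Y,H)=0$.
\end{definition}

\section{Approximation}

In this section we prove the following.

\begin{theorem}\label{approx}
Let $(X,L)$ be a polarised variety with an action of a torus $T$, and let $F$ be a $T$-invariant filtration with $\DF(F)<\infty$. Then there are positive multiples $G_j$ of $T$-equivariant test configurations such that
$$\dist(F,G_j)\to0\qquad\text{and}\qquad\limsup_j\DF(G_j)\leq\DF(F).$$
\end{theorem}

Since $\big|\|F\|-\|G\|\big|\leq\dist(F,G)$, this has an immediate consequence.

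\begin{corollary}\label{key}
If $\DF(G)\geq-c\|G\|$ for all $T$-equivariant test configurations of positive norm, then the same holds for all $T$-invariant filtrations of positive norm. In particular $\DF(F)\geq-\sigma(X,L)\|F\|$ for every filtration of positive norm.
\end{corollary}

\subsection{Graded linear series}

Let $Z$ be smooth, connected and projective of dimension $d\geq1$. A \emph{model} is a smooth projective variety with a birational morphism to $Z$. Divisors on models are identified with their pullbacks to higher models. We write $B\leq B'$ if $B'-B$ is $\Q$-linearly equivalent to an effective divisor. Intersection numbers of nef divisors are monotone for this order. For a non-zero linear system $V$ we write $M(V)$ for its moving part, which is a base point free divisor on any model resolving the base ideal.

Let $V_k\subset H^0(Z,kN)$ be a graded linear series such that $V_k$ defines a generically finite map for all $k\gg0$, and put $M_k=M(V_k)$. Since $M_k+M_l\leq M_{k+l}$, for fixed $j$ we have $M_k\geq(k/j-O(1))M_j$. Hence the limits
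$$\vol=\lim_k\frac{M_k^d}{k^d}>0,\qquad\alpha(B)=\lim_k\frac{B\cdot M_k^{d-1}}{k^{d-1}}$$
exist for nef $B$, and so by linearity for any divisor $B$ on any model. The functional $\alpha$ is non-negative on effective divisors. Monotonicity and the Khovanskii-Teissier inequality give
\begin{equation}\label{KT}
\alpha(M_j)\leq j\,\vol,\qquad B^d\leq\frac{\alpha(B)^d}{\vol^{d-1}}\quad\text{for nef }B.
\end{equation}

\begin{proposition}\label{RR}
We have
$$\dim V_k\leq\frac{M_k^d}{d!}-\frac{\alpha(K_Z)}{2(d-1)!}k^{d-1}+o(k^{d-1}).$$
\end{proposition}

Here $Z$ may be replaced by any fixed model. To prove this, fix a very ample line bundle $\cO(1)$ on $Z$, and in this subsection let $H$ be a divisor in $|\cO(d+1)|$.

\begin{lemma}\label{frobenius}
Let $A$ be an ample divisor on a model $f\colon Z'\to Z$. There are an integer $l_0$ and a polynomial
$$Q(l)=\frac{(H+\frac12K_Z)\cdot A^{d-1}}{(d-1)!}\,l^{d-1}+O(l^{d-2})$$
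with the following property. If $l\geq l_0$, and $M$ is a base point free divisor on a model $Z''\to Z'$ with $|M-lA|\neq\emptyset$, then
$$h^0(Z'',M)\leq\frac{(M+H)^d}{d!}-Q(l).$$
\end{lemma}

\begin{proof}
Set
$$Q(l)=\int_{Z'}e^{lA+H}\td(Z')f^*\td(Z)^{-1}-\chi(Z',lA).$$
This has the stated form, as $\td(Z)^{-1}=1+\frac12K_Z+\cdots$. Choose $q\geq1$ such that $\cO_Z$ is $q$-regular. Choose $l_0$ such that $\cO(lA)\otimes f^*\cO(-iq)$ has no higher cohomology for $l\geq l_0$ and $0\leq i\leq d$.

Fix $l$, $M$ and $D\in|M-lA|$, and let $g\colon Z''\to Z$ be the morphism. Spread these data out over a finitely generated ring, preserving smoothness, intersection numbers, $h^0(M)$ and the vanishing just arranged. We now work on a geometric fibre of large characteristic $p$.

Let $\Phi$ be the Frobenius morphism, and let $E=\Phi_*\cO_Z(pH)$, a vector bundle of rank $p^d$. By Serre vanishing in the family, $H^i(E(-i))=H^i(\cO(p(d+1-i)))=0$ for $1\leq i\leq d$. So $E$ is $0$-regular, and hence globally generated. If a bundle $E'$ is $m$-regular, the long exact sequence shows that the kernel of $H^0(E'(m))\otimes\cO(-m)\to E'$ is $(m+q)$-regular (compare \cite{Ara}). Thus $E$ has a left resolution whose $i$th term is a sum of copies of $\cO(-iq)$. The resolution remains exact on $Z'$, so $f^*E(lA)$ has no higher cohomology. Grothendieck-Riemann-Roch gives
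$$\ch(E)\td(Z)=e^H\sum_ip^{d-i}\td_i(Z),$$
and therefore
\begin{equation}\label{f1}
p^{-d}h^0(f^*E(lA))-h^0(lA)\longrightarrow Q(l)\qquad\text{as }p\to\infty.
\end{equation}

Choose $p^d$ sections of $E$ which form a basis at the generic point of $Z$ and at the images of the generic points of $D$. They define an exact sequence
$$0\to\cO_{Z''}^{\oplus p^d}\to g^*E\to\mathcal Q\to0.$$
The torsion sheaf $\mathcal Q$ has projective dimension at most one, so its associated points have codimension one. None of them is a generic point of $D$, so the equation of $D$ gives an injection $\mathcal Q(lA)\to\mathcal Q(M)$. It follows that $H^0(g^*E(lA))/H^0(lA)^{\oplus p^d}$ injects into $H^0(g^*E(M))/H^0(M)^{\oplus p^d}$, that is,
\begin{equation}\label{f2}
h^0(f^*E(lA))-p^dh^0(lA)\leq h^0(g^*E(M))-p^dh^0(M).
\end{equation}

Lastly, the natural map $g^*E\to\Phi_*\cO_{Z''}(pH)$ is generically an isomorphism, hence injective. So
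\begin{equation}\label{f3}
h^0(g^*E(M))\leq h^0(Z'',p(M+H))=\frac{(M+H)^d}{d!}p^d+O(p^{d-1}).
\end{equation}
The error is uniform in the fibre, since $M+H$ is the pullback of an ample divisor under a birational morphism to a normal variety, which we may also spread out. Combining \eqref{f1}, \eqref{f2} and \eqref{f3} and letting $p\to\infty$ gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{RR}]
Fix $j\gg0$. By Kodaira's lemma, on a model carrying $M_j$ there is an ample $\Q$-divisor $A'\leq M_j/j$ as close to $M_j/j$ as we wish. Put $A=mA'$ with $m$ sufficiently divisible. For $k\gg0$ we have $|M_k-lA|\neq\emptyset$ for some $l=k/m-O(1)$. As $\dim V_k\leq h^0(M_k)$, Lemma \ref{frobenius} gives
$$\dim V_k\leq\frac{M_k^d}{d!}+\frac{\alpha(H)-(H+\frac12K_Z)\cdot A'^{\,d-1}}{(d-1)!}k^{d-1}+o(k^{d-1}).$$
Now let $A'\to M_j/j$, and then $j\to\infty$.
\end{proof}

For the complete series of a big divisor $B$, the functional $\alpha$ is the positive intersection product $\langle B^{d-1}\rangle$. It satisfies $\alpha(B)=\vol$, and it vanishes on every prime divisor, on any model, which lies over the augmented base locus $\mathbf B_+(B)$ \cite{BFJ,ELMNP}. The next result is due to Trusiani, and is contained in the proof of \cite[Theorem B]{Tru}. We include a version of his argument.

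\begin{lemma}\cite{Tru}\label{fujita}
Let $B$ be a big $\Q$-divisor on $Z$. For divisible $m$, let $Z_m$ be a model resolving the base ideal $\mathfrak a_m$ of $|mB|$, and put $P_m=M(|mB|)/m$. Then $(B-P_m)\cdot P_m^{d-1}\to0$ and $K_{Z_m/Z}\cdot P_m^{d-1}\to0$.
\end{lemma}

\begin{proof}
We may assume $B$ is integral. The first claim is the equality $\alpha(B)=\vol$. Choose a very ample $H'$ such that $\cO(lB+H')\otimes\cJ(\|lB\|)$ is globally generated for all $l$ \cite[Corollary 11.2.13]{Laz}. Choose $m_0$ such that the base ideal $\mathfrak b$ of $|m_0B-H'|$ is cosupported in $\mathbf B_+(B)$. Then $\mathfrak b\cdot\cJ(\|(m-m_0)B\|)\subset\mathfrak a_m$.

For a prime divisor $E$ over $Z$, differentiation in local coordinates $x_j$ on $Z$ lowers $\ord_E$ by at most the log discrepancy $A_Z(E)$. So the derivatives of any $f\in\mathfrak a_m$ lie in $\cJ(\mathfrak a_m^{1-m_0/m})\subset\cJ(\|(m-m_0)B\|)$, and thus
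$$\ord_E(\partial f/\partial x_j)\geq a-\ord_E\mathfrak b,\qquad a=\ord_E\mathfrak a_m.$$
Suppose $E\subset Z_m$ is exceptional and $E\cdot P_m^{d-1}>0$. Then $a>0$. Moreover, if $f_1,\dots,f_d$ are local equations of general members of $|mB|$, the ratios $f_2/f_1,\dots,f_d/f_1$ are algebraically independent on $E$. Hence $\mathrm df_1\wedge\dots\wedge\mathrm df_d$ vanishes to order exactly $da-1$ along $E$, and so
$$A_Z(E)=da-\ord_E\det(\partial f_i/\partial x_j)\leq d\ord_E\mathfrak b.$$
If $C$ is the divisor of $\mathfrak b$ on a model resolving it, we obtain
\[0\leq K_{Z_m/Z}\cdot P_m^{d-1}\leq d\,C\cdot P_m^{d-1}\longrightarrow d\,\alpha(C)=0.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{approx}}

For a positive integer $q$, the filtration $\lfloor qF\rfloor/q$ differs from $F$ by at most $1/q$ on every section. So it has the same distance as $F$ from any other filtration, and its Donaldson-Futaki invariant is at most $\DF(F)+a_0/q$. After scaling, translating and replacing $L$ by a multiple, we may therefore assume that $F$ is integer valued, is defined in every degree, and satisfies $k\leq F\leq\Lambda k$ on $R_k\setminus\{0\}$ for some integer $\Lambda$. Put $d=n+1$.

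\medskip\noindent\emph{Step 1: three linear series.} Let $\Sigma\subset X$ be the non-normal locus with its reduced structure, and let $I_k\subset R_k$ consist of the sections vanishing on $\Sigma$. Let $t$ be the coordinate on $\pr^1$, and let $[0]$ be the divisor $t=0$. On $X\times\pr^1$ we consider the following graded linear series of $L+\Lambda[0]$:
$$W_k=\bigoplus_{\lambda\geq0}t^{-\lambda}F^\lambda R_k,\qquad V_k=\bigoplus_{\lambda\geq0}t^{-\lambda}(F^\lambda R_k\cap I_k),\qquad W'_k=R_k+V_k.$$
We have $\dim W_k=w(k)+\dim R_k$. For $k\gg0$ all three define birational maps, and $W_k$ and $W'_k$ have no base points away from $t=0$.

For each component of $X$, choose an equivariant resolution $\tilde X$ and a smooth invariant divisor $D=\sum_aD_a$ on it, whose image in the normalisation is the preimage of $\Sigma$. To find these, make the preimage of $\Sigma$ a simple normal crossing divisor, separate its components by blowing up, and take their strict transforms. We suppress the index of the component, and write $\sum_X$ for a sum over the components of $X$.

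Pull the three series back to $Z_0=\tilde X\times\pr^1$. Since $V_eW_k\subset V_{k+e}\subset W'_{k+e}\subset W_{k+e}$, they have the same invariants $\vol$ and $\alpha$.

Call a model $Z\to Z_0$ \emph{good} if it is $T\times\C^*$-equivariant, is an isomorphism away from $t=0$, and the strict transform $\cD_Z=\sum_a\cD_{a,Z}$ of $D\times\pr^1$ is smooth. By equivariant resolution, good models form a directed set, and every invariant ideal cosupported over $t=0$ is resolved by one. On passing to a higher good model, $K_Z$ increases and $\cD_{a,Z}$ decreases. The sum $K_Z+\cD_Z$ increases, because $\cD_Z$ is smooth. Thus if we set
$$\rho_a=\inf_Z\alpha(\cD_{a,Z})\geq0,\qquad\theta=\sup_Z\alpha(K_Z+\cD_Z),$$
then $\theta=\sup_Z\alpha(K_Z)+\sum_a\rho_a$.

\medskip\noindent\emph{Step 2: the weights of $F$.} We claim that
\begin{equation}\label{upper}
b_0(F)=\sum_X\frac{\vol}{d!},\qquad b_1(F)+a_0\leq-\frac1{2\,n!}\sum_X\theta.
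\end{equation}
In particular each $\theta$ is finite, as $\DF(F)<\infty$.

Let $e_a\geq1$ be the order of the ideal of $\Sigma$ along $D_a$. On a good model resolving $W_k$ we have $M(V_k)\leq M(W_k)-\sum_ae_a\cD_{a,Z}$. By \eqref{KT}, first $\alpha(M(V_k))\leq k\,\vol-\sum_ae_a\rho_a$, and then
$$M(V_k)^d\leq k^d\vol-dk^n\sum_ae_a\rho_a+O(k^{n-1}).$$
Fix a good model $Z$ for each component. As $V_k$ injects into the sum of its restrictions to the components, Proposition \ref{RR} gives
\begin{equation}\label{kernel}
\dim V_k\leq\sum_X\left(\frac{k^d}{d!}\vol-\frac{k^n}{n!}\Big(\frac12\alpha(K_Z)+\sum_ae_a\rho_a\Big)\right)+o(k^n).
\end{equation}

The quotient $W_k/V_k$ injects into the sum of the restrictions $W_k|_{\Delta\times\pr^1}$, over the components $\Delta$ of $\Sigma$. Those with $\dim\Delta\leq n-2$ contribute $O(k^{n-1})$. If $\dim\Delta=n-1$, then Proposition \ref{RR} on a resolution of $\Delta\times\pr^1$ gives
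$$\dim W_k|_{\Delta\times\pr^1}\leq\frac{x_\Delta}{n!}k^n+o(k^n),\qquad x_\Delta=\lim_k\frac{M(W_k|_{\Delta\times\pr^1})^n}{k^n}.$$
Suppose $D_a$ dominates $\Delta$, with degree $f_a$. For any good model $Z'$, and any higher good model $Z''$ resolving $W_k$, we have
$$f_aM(W_k|_{\Delta\times\pr^1})^n=M(W_k)^n\cdot\cD_{a,Z''}\leq M(W_k)^n\cdot\cD_{a,Z'}.$$
Hence $f_ax_\Delta\leq\rho_a$. The sum of the numbers $e_af_a$ over all $D_a$ dominating $\Delta$, on all components, is the multiplicity of the one-dimensional local ring $\cO_{X,\Delta}$. This ring is not regular, so the sum is at least two. Thus $x_\Delta\leq\frac12\sum e_a\rho_a$, summed over the same $D_a$, and
$$\dim W_k/V_k\leq\frac{k^n}{2\,n!}\sum_X\sum_ae_a\rho_a+o(k^n).$$
Adding this to \eqref{kernel} and using $e_a\geq1$, we find
$$\dim W_k\leq\sum_X\left(\frac{k^d}{d!}\vol-\frac{k^n}{2\,n!}\Big(\alpha(K_Z)+\sum_a\rho_a\Big)\right)+o(k^n).$$
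On the other hand $W_{qj}\supset W_j^q$, and for $j\gg0$ birationality gives $\dim W_j^q\sim q^d\sum_XM(W_j)^d/d!$ as $q\to\infty$. This proves the formula for $b_0(F)$. Taking the supremum over $Z$ proves the rest of \eqref{upper}.

\medskip\noindent\emph{Step 3: approximation on each component.} Fix a small rational $\epsilon>0$. Choose $j\gg0$ such that, on every component, $A=M(W'_j)/j$ satisfies $A^d\geq\vol-\epsilon^2$. Let $Z$ be a good model resolving $W'_j$. As $W'_j\supset R_j$, we have $A=L+E_0$, where $E_0$ is an invariant $\Q$-divisor with $E_0$ and $\Lambda[0]-E_0$ effective. Write
$$K_Z+\cD_Z=K_{Z_0}+\cD_{Z_0}+\Gamma,$$
so that $\Gamma$ is effective and exceptional, and put $B=A+\epsilon\Gamma$. A similar perturbation appears in the log discrepancy models of Darvas-Zhang \cite{DZ}.

For divisible $m$, the fixed part of $|mB|$ is at most $m\epsilon\Gamma$. So Lemma \ref{fujita} provides a good model $Z'\to Z$ and a semiample $\Q$-divisor $P=L+E$ on it such that
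$$(B-P)\cdot P^n\leq\epsilon^2,\qquad K_{Z'/Z}\cdot P^n\leq\epsilon.$$
Here $E$ is invariant, and lies coefficientwise between $E_0$ and $E_0+\epsilon\Gamma$. We claim that, as $\epsilon\to0$,
\begin{equation}\label{lower}
P^d\to\vol,\qquad\limsup K_{Z'}\cdot P^n\leq\theta.
\end{equation}

Put $\gamma=\theta-\alpha(K_{Z_0}+\cD_{Z_0})$. This is independent of $\epsilon$, and $\gamma\geq\alpha(\Gamma)\geq0$. By \eqref{KT},
$$\alpha(P)\leq\vol+\epsilon\gamma,\qquad(\vol-\epsilon^2)^{1/d}\leq(A^d)^{1/d}\leq(P^d)^{1/d}\leq\vol^{1/d}+\epsilon\gamma\,\vol^{-n/d}.$$
In particular $P^d\to\vol$. The Khovanskii-Teissier inequality for $A\cdot P^n$ now gives
\begin{equation}\label{gamma}
\epsilon\,\Gamma\cdot P^n=(B-A)\cdot P^n\leq\epsilon^2+(P^d)^{n/d}\big((P^d)^{1/d}-(A^d)^{1/d}\big)\leq\epsilon\gamma+O(\epsilon^2).
\end{equation}
Next, let $C$ be an ample divisor on $Z_0$. We may assume $j\to\infty$ as $\epsilon\to0$, so that $C\cdot P^n\geq C\cdot A^n\to\alpha(C)$. For $s>0$, applying \eqref{KT} to $P+sC$ gives
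$$P^d+ds\,C\cdot P^n\leq\frac{(\vol+\epsilon\gamma+s\alpha(C))^d}{\vol^n}.$$
Letting $\epsilon\to0$ and then $s\to0$ shows that $\limsup C\cdot P^n\leq\alpha(C)$. So $C\cdot P^n\to\alpha(C)$, and by linearity this holds for every divisor on $Z_0$. Since $\cD_Z\cdot P^n\geq0$, we conclude from \eqref{gamma} that
$$K_{Z'}\cdot P^n\leq\epsilon+(K_{Z_0}+\cD_{Z_0})\cdot P^n+\Gamma\cdot P^n\leq\theta+o(1).$$
This proves \eqref{lower}.

\medskip\noindent\emph{Step 4: descent to $X$.} For divisible $k$, the $\C^*$-action gives a decomposition
$$H^0(Z',kP)=\bigoplus_{\lambda\geq0}t^{-\lambda}G^\lambda H^0(\tilde X,kL).$$
This defines a $T$-invariant filtration $G$. It satisfies $0\leq G\leq\Lambda k$, as $E$ is effective and $\Gamma$ is exceptional. Summing over the components gives a filtration of the section ring $R^\nu$ of the normalisation of $X$. Since each $P$ is semiample, the algebra $\mathcal R^\nu=\bigoplus_{k}\bigoplus_{\lambda\geq0}t^{-\lambda}G^\lambda R^\nu_k$ is finitely generated.

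We first show that any section $s$ with $\lambda=G(s)>0$ vanishes on $D$. The system $W'_j$ generates $jA$, while $V_j$ vanishes on $\cD_Z$ and $R_j$ vanishes on $E_0$. So $E_0$ is disjoint from $\cD_Z$. By adjunction $\Gamma|_{\cD_Z}=K_{\cD_Z/D\times\pr^1}$, which is exceptional over $D\times\pr^1$. The section $t^{-\lambda}s$ of $kB$ therefore restricts to a regular section of $kL$ on $D\times\pr^1$. This forces $s|_D=0$.

Thus the generators of $\mathcal R^\nu$ with $\lambda>0$ vanish on the preimage of $\Sigma$, and a product of sufficiently many of them lies in the conductor. So there is a $\lambda_0$, independent of $k$, such that $G^\lambda R^\nu_k\subset R_k$ for $\lambda\geq\lambda_0$. As $R^\nu$ is finite over $R$, it follows that $\mathcal R^\nu$ is integral over the subalgebra $\bigoplus t^{-\lambda}(G^\lambda R^\nu_k\cap R_k)$. By the Artin-Tate lemma this subalgebra is finitely generated. Hence the restriction of $G$ to $R$, still denoted $G$, is a $T$-equivariant test configuration for $(X,L)$.

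The total weights of $G$ on $R_k$ and on $R_k^\nu$ differ by at most $\lambda_0\dim(R^\nu_k/R_k)=O(k^{n-1})$. Asymptotic Riemann-Roch on the normal variety on which $P$ becomes ample \cite[Appendix A]{BHJ} then gives
$$b_0(G)=\sum_X\frac{P^d}{d!},\qquad b_1(G)+a_0=-\frac1{2\,n!}\sum_XK_{Z'}\cdot P^n.$$
By \eqref{upper} and \eqref{lower}, we have $b_0(G)\to b_0(F)$ and $\limsup\DF(G)\leq\DF(F)$ as $\epsilon\to0$.

Finally, the linear series associated with the filtration $\min(F,G)$ contains $(W'_j)^q$ in degree $qj$, for divisible $q$. Hence $b_0(\min(F,G))\geq\sum_XA^d/d!\geq b_0(F)-O(\epsilon^2)$. Computing in a common adapted basis,
$$\dist(F,G)^2\leq\Lambda\big(b_0(F)+b_0(G)-2b_0(\min(F,G))\big)\longrightarrow0.$$
This completes the proof of Theorem \ref{approx}. \qed

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{formula}]
Put $\nu=-\DF(v)/\|v\|$ and $c=(\nu^2+\sigma_v(Y,H)^2)^{1/2}$. For a $T$-equivariant test configuration $G$ for $(Y,H)$, write $x=\langle G,v\rangle/\|v\|$. Then
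$$\DF(G)=\DF_v(G)-\nu x,\qquad\|G\|^2=\|G\|_v^2+x^2.$$

Suppose that $c<\infty$. By Cauchy-Schwarz, $\DF(G)\geq-c\|G\|$ for all such $G$ of positive norm. As $Y$ is a variety, Corollary \ref{key} extends this to all $T$-invariant filtrations of positive norm. By Lemma \ref{linear}(ii), every test configuration for $(X,L)$ has the same weights as a $T$-invariant filtration on $(Y,H)$. So does every test configuration for $(Y,H)$, by the same lemma with $v$ in place of $F$. Hence $\sigma(X,L)\leq c$ and $\sigma(Y,H)\leq c$.

It remains to show that $c\leq\sigma(Y,H)$, and we may assume the latter is finite. Applying Corollary \ref{key} to $\pm v$ gives $|\nu|\leq\sigma(Y,H)$. Applying it to $G+sv$ for $s\in\R$ gives
$$\DF_v(G)\geq\nu z-\sigma(Y,H)\sqrt{\|G\|_v^2+z^2}\qquad\text{for all }z\neq0.$$
The supremum of the right hand side is $-(\sigma(Y,H)^2-\nu^2)^{1/2}\|G\|_v$. Thus $\sigma_v(Y,H)^2\leq\sigma(Y,H)^2-\nu^2$, as required.
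\end{proof}

From now on write $\sigma=\sigma(X,L)$. Suppose that $\sigma<\infty$, that $F$ is a filtration with $\|F\|>0$ and $\DF(F)<\infty$, and that $G$ is a degeneration. Lemma \ref{linear}(i) and Corollary \ref{key} give
\begin{equation}\label{convex}
\DF(G)+s\DF(F)\geq-\sigma\|G+sF\|\qquad\text{for all }s\geq0.
\end{equation}
The norm vanishes for at most one value of $s$, and there the inequality follows by continuity.

\begin{proof}[Proof of Theorem \ref{main}]
Put $\nu=-\DF(F)/\|F\|$. By Corollary \ref{key}, $0\leq\nu\leq\sigma$.

(i)$\Rightarrow$(ii). This is the argument of \cite{Der}, based on \cite[Lemma 3.1]{LWX}; we give it with real weights. Let $G$ be a $T$-equivariant test configuration for $(Y,H)$. Lift homogeneous generators of $\gr_G\gr_FR$ to $R$, and so write $R=S/I$ with $S$ a polynomial ring. If $u$ and $u'$ are the vectors of their weights for $F$ and $G$, then $\gr_FR=S/\init_uI$. For small $\epsilon>0$ we have
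$$\gr_G\gr_FR=S/\init_{u'}\init_uI=S/\init_{u+\epsilon u'}I$$
by \cite[Proposition 1.13]{Stu}. So $u+\epsilon u'$ defines a degeneration of $(X,L)$ with the same weights as $v+\epsilon G$. By Corollary \ref{key},
$$\DF(v)+\epsilon\DF(G)+\sigma\|v+\epsilon G\|\geq0,$$
with equality at $\epsilon=0$. The derivative at $\epsilon=0$ is $\DF_v(G)$, which is therefore non-negative.

(ii)$\Rightarrow$(iii). Suppose $Y$ is not reduced. As it has no embedded components, its nilradical has $n$-dimensional support. The powers of the nilradical define a $T$-equivariant test configuration $G$, whose weights are bounded and have sum at least a positive multiple of $k^n$. So $\|G\|=0$ and $\DF_v(G)=\DF(G)<0$. Since $\DF_v(v)=0$, for a rational vector $v'$ close to $v$ we have $\DF_v(G+v')<0$ and $\|G+v'\|>0$. A multiple of $G+v'$ is a test configuration contradicting (ii). Hence $Y$ is reduced, and Theorem \ref{formula} gives $\sigma(Y,H)=\nu$.

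(iii)$\Rightarrow$(i). By Theorem \ref{formula}, $\nu\leq\sigma\leq\sigma(Y,H)=\nu$.

For uniqueness, suppose $\sigma>0$, and let $F,F'$ be optimal with reduced central fibres. Normalise both to have norm one and $b_0=0$. By \eqref{convex} we have $\|F+F'\|\geq2$, and so $\dist(F,F')=0$ by the parallelogram law. Pass to degrees in which both graded rings are reduced. Suppose that $F'(s)>F(s)$ for some $s\in R_e$.

The class of $s$ in $\gr_FR$ lies outside some minimal prime $\mathfrak p$, and $\mathfrak p$ is $T$-invariant. Choose $u_i\in R_l$ whose classes form a basis of $(\gr_FR/\mathfrak p)_l$. As $Y$ has pure dimension $n$, their number is at least a positive multiple of $l^n$. The products of the classes of $s^m$ and $u_i$ are linearly independent in $\gr_FR$. So on the non-zero elements of the span $U\subset R_{me+l}$ of the $s^mu_i$ we have
$$F\leq a:=mF(s)+Cl,\qquad F'\geq b:=mF'(s)-Cl,$$
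with $C$ independent of $l$ and $m$. Thus $U$ injects into $F'^b/(F'^b\cap F^{>a})$, and at least $\dim U$ elements of a common adapted basis satisfy $F'-F\geq b-a$. Take $l=\eta m$ with $\eta>0$ small and rational, and let $m\to\infty$. Then $b-a$ is a positive multiple of $m$, so $\dist(F,F')>0$. This is a contradiction, and by symmetry $F=F'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{filtrations}]
Corollary \ref{key} gives $\nu\leq\sigma$. Scale a test configuration $G$ to have norm one, and put $x=\langle G,F\rangle/\|F\|\in[-1,1]$. Then $\DF(G)=\DF_F(G)-\nu x\geq-\delta(F)-\nu$, so $\sigma\leq\delta(F)+\nu$.

Put $\eta=\sqrt{\sigma^2-\nu^2}$. With $z=x+s\|F\|$, the inequality \eqref{convex} reads
$$\DF_F(G)\geq\nu z-\sigma\sqrt{z^2+1-x^2}\qquad\text{for all }z\geq x.$$
If $\eta=0$, let $z\to\infty$. If $\eta>0$ and $x\leq\nu/\eta$, take $z=\nu/\eta$. If $\eta>0$ and $x>\nu/\eta$, take $z=x$ and use $\nu x-\sigma\geq-\eta^2/\sigma$. In each case $\DF_F(G)\geq-\eta$.
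\end{proof}

We end with the two examples mentioned in the Introduction.

\begin{example}\label{embedded}
The implication (ii)$\Rightarrow$(i) can fail if $Y$ has an embedded point. Let $X$ be the disjoint union of smooth curves $C_1,C_2,C_3$ of genus two, with $L$ of degrees $3,1,2$. Then $a_1/a_0=-1/2$. The filtration with weight $k$ on $C_1$ and weight zero elsewhere has $\DF=-1/2$, so $(X,L)$ is K-unstable.

Choose $p_1\in C_1$ and $p_2\in C_2$, and identify the fibres of $L$ at these points. On $C_1\sqcup C_2$, let $F$ be $0$ on sections with $s(p_1)=s(p_2)$, and $-1$ on the others. On $C_3$ let $F=k$. This is a test configuration with $\|F\|>0$ and $\DF(F)=0$, so it is not optimal. Its central fibre $Y$ is obtained by gluing $p_1$ to $p_2$ and adding an embedded point of length one at the node. We show that $Y$ is K-semistable.

Let $(\mathcal Y,\mathcal H)\to\pr^1$ be a compactified test configuration for $Y$, and let $\mathcal C_i$ be the normalisations of its components. The kernel and cokernel of $\cO_{\mathcal Y}\to\bigoplus\cO_{\mathcal C_i}$ both have length one along the section through the node. By flatness the kernel has no other associated point. So $\chi(\mathcal Y,k\mathcal H)\leq\sum\chi(\mathcal C_i,k\mathcal H)+O(1)$, with equal leading terms. Writing $S_i=b_0(\mathcal C_i)/\deg L|_{C_i}$, this gives
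$$\DF(\mathcal Y)\geq\sum_i\DF(\mathcal C_i)-\tfrac12(S_1-S_2).$$
Let $x$ be the degree of $\mathcal H$ on the section through the node. For $i=1,2$, the number $\DF(\mathcal C_i)\pm\frac12(x-S_i)$ is the log Donaldson-Futaki invariant for $(C_i,\pm p_i)$. These pairs are sub-log canonical and $K_{C_i}\pm p_i$ is ample, so both invariants are non-negative \cite[Section 9]{BHJ}. Hence $\DF(\mathcal C_i)\geq\frac12|x-S_i|$. As also $\DF(\mathcal C_3)\geq0$, we obtain $\DF(\mathcal Y)\geq0$.
\end{example}

\begin{example}\label{ruled}
Let $X=\pr(\mathcal M\oplus\cO)$, where $\mathcal M$ has degree $-1$ on a curve of genus two. Let $L=C+mS_\infty$, where $C$ is a fibre, $S_\infty$ is the section at infinity and $m\geq36$. Sz\'ekelyhidi \cite[Sections 4 and 5]{Sz09} constructs a continuous concave function $S$ on $[0,m]$, equal to $-2/(1+\tau)$ on a non-trivial interval and affine on either side of it. He shows that rational piecewise linear concave approximations to $S$ define test configurations $G_j$ with $\DF(G_j)/\|G_j\|\to-\sigma<0$. After scaling and translating, their limit measures converge to the pushforward of $(1+\tau)\,\mathrm d\tau$ under $S$. On some interval, the density of this measure is $4|\lambda|^{-3}$ plus an affine function.

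Suppose $F$ were an optimal degeneration. Normalise $F$ and the $G_j$ to have norm one and $b_0=0$. Then \eqref{convex} gives $\dist(F,G_j)\to0$, so the limit measure of $F$ is an affine image of the measure above. But the limit measure of a degeneration has piecewise polynomial density away from finitely many points. Indeed, passing to a monomial initial ideal expresses it as a finite sum of linear images of uniform measures on simplices. So there is no optimal degeneration. By Theorem \ref{main}, no degeneration of $(X,L)$ with positive norm and $\DF\leq0$ has a relatively K-semistable variety as its central fibre.
\end{example}

\end{document}
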